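\documentclass[12pt]{amsart}

\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\yphi}{Y^\varphi}
\newcommand{\ty}{\TT_{\yphi}}
\newcommand{\oy}{\OO_{\yphi}}
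\newcommand{\Et}{E^1_{\mathrm t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[The Katsura ideal of an Exel-Pardo correspondence]{On the Katsura ideal of an Exel-Pardo correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'edos, Kaliszewski and Quigg attached a $C^*$-correspondence to each cocycle for an action of a locally compact group on a topological graph. They gave relations for its Cuntz-Pimsner algebra when the group is discrete and the graph is a row-finite directed graph. We compute the Katsura ideal, and with it the relations, for every locally compact group, topological graph and cocycle, assuming only that the action on the vertices is amenable. For discrete groups and row-finite graphs we need no amenability, and we determine exactly when the relations are the Cuntz-Krieger ones.
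\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that a discrete group $G$ acts on a finite directed graph $E$ without sources, and that $\varphi\colon G\times E^1\to G$ is a cocycle compatible with the action on vertices. From these data Exel and Pardo \cite{EP} wrote down Cuntz-Krieger type relations for a $C^*$-algebra $\OO_{G,E}$. B\'edos, Kaliszewski and Quigg \cite{BKQ} allowed $G$ to be locally compact and $E$ to be a topological graph. They used $\varphi$ to change the left action on the crossed product of the graph correspondence $X$, and so obtained a correspondence $\yphi$ over $B=C_0(E^0)\rtimes G$. Their description of $\oy$ by generators and relations \cite[Corollary~5.4]{BKQ} requires $G$ to be discrete and $E$ to be a row-finite directed graph. What is missing in general is the Katsura ideal
\[
J=\phi\inv(\KK(\yphi))\cap(\ker\phi)^\perp
\]
of the left action $\phi\colon B\to\LL(\yphi)$.

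For the cocycle $\varphi(g,e)=g$ this is an instance of the Hao-Ng problem. In that case $J=J_X\rtimes G$ if $G$ is amenable \cite{HN} or $E$ is a row-finite directed graph \cite{BKQS,KR}, while counterexamples for nonamenable groups were found recently by Dor-On and Thompson \cite{DT} and by Mukohara and Suzuki \cite{MuS}. For other cocycles, later authors have avoided $J$ by using the Cuntz-Pimsner algebra relative to $J_X\rtimes G$. This is done for discrete groupoids by Miller and Steinberg \cite{MS} and by Kwa\'sniewski and Mundey \cite{KM}, and for \'etale groupoids by Meyer \cite{Mey}. Miller and Steinberg point out that $\phi$ need not be injective on $J_X\rtimes G$, and Meyer remarks that it is unclear whether the Katsura ideal comes from an open invariant set of units. Beyond the \'etale case, Holkar \cite{Hol2} gave sufficient conditions for a groupoid $C^*$-algebra to act on a correspondence by compact operators.

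In this paper we compute $J$ for arbitrary $(E,G,\varphi)$, provided that $G$ acts amenably on $E^0$. The answer is expressed through the groups
\[
N_e=\{g\in G:ge=e,\ \varphi(g,e)=1\}
\]
and the quasi-regular representations $\lambda_{v,N}$ of $B$ on $L^2(G/N)$. We show that $\ker\phi$ is the joint kernel of the $\lambda_{r(e),N_e}$, and that $\phi(b)$ is compact if and only if $b$ is annihilated by three explicit families of representations (Theorem~\ref{main}). These record three ways in which compactness can fail: edges may escape to infinity, the cocycle may fail to be open, and the groups $N_e$ may jump. A presentation of $\oy$ follows (Theorem~\ref{presentation}). For directed graphs we get a formula for $J$ at each vertex, and a necessary and sufficient condition for $J=J_X\rtimes G$ (Theorem~\ref{directed} and Corollary~\ref{criterion}).

For discrete groups and row-finite directed graphs we compute $J$ with no amenability hypothesis (Theorem~\ref{finite}). If the vertex stabilizers have the Haagerup property, for example, then $\oy$ is obtained from the Toeplitz algebra by imposing
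\begin{equation}\label{relation}
\Bigl(\sum_{n\in N_e}u_n\Bigr)\Bigl(P_{r(e)}-\sum_{r(f)=r(e)}S_fS_f^*\Bigr)=0
\quad\text{whenever $N_e$ is finite.}
\end{equation}
For every discrete group and directed graph we decide, by a condition on finite groups, when $B$ embeds in $\OO_{G,E}$ (Corollary~\ref{embedding}). Our main theorem also has a version for reduced crossed products by exact discrete groups (Proposition~\ref{reduced}). We do not compute $J$ for the remaining nonamenable actions. Subsection~\ref{nonamenable} shows that there it is not determined by the data in Theorem~\ref{main}.

Two points in \cite{BKQ} have to be amended along the way. First, the operators by which $G$ acts on $\yphi$ in \cite[Proposition~3.5]{BKQ} need not be unitary. A modular factor is required, which is trivial for discrete groups and for directed graphs, and we prove that it is always continuous. Second, the canonical generators of $\oy$ need not satisfy the Cuntz-Krieger relations, even for finite graphs. The surjection in \cite[Corollary~5.4]{BKQ} exists as stated, but the universality of $\oy$ drawn from it, and \cite[Corollaries~5.5 and~6.2]{BKQ}, require the condition in Corollary~\ref{embedding}.

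Our method is an adaptation to locally compact groups of operator norm localization \cite{CTWY} and of limit operators \cite{SW}. For discrete groups only the first of our three families occurs, and the compactness criterion is then close to the one of Austin and Zhang for \'etale groupoids \cite{AZ}. The special role that finite subgroups play in Section~\ref{graphs} has a counterpart in Hume's work on singular ideals \cite{Hume}.

Section~\ref{prelims} contains three lemmas on quasi-regular representations. In Section~\ref{corr} we construct $\yphi$ and decompose it into induced representations, and in Section~\ref{ideal} we prove the main theorem. Section~\ref{gen-rel} translates it into generators and relations, and Section~\ref{graphs} treats directed graphs. The examples in Section~\ref{examples} show that none of the three families can be omitted.

\section{Preliminaries}\label{prelims}

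Throughout, $G$ is a locally compact group, and we make no countability assumptions. Crossed products are full unless we say otherwise, and representations are nondegenerate. For a set $\mathcal S$ of representations of a $C^*$-algebra, $\ker\mathcal S$ is the intersection of their kernels, and we write $\pi\prec\mathcal S$ for weak containment, that is, for $\ker\mathcal S\subset\ker\pi$. Convergence in $C_c(G)$ means uniform convergence with supports in one compact set.

For a closed subgroup $H$ put $\gamma_H=(\Delta_G/\Delta_H)^{1/2}\colon H\to(0,\infty)$, where $\int_Hf(hk)\,dh=\Delta_H(k)\inv\int_Hf(h)\,dh$. Then $\gamma_{gHg\inv}(ghg\inv)=\gamma_H(h)$, and $\gamma_N=\gamma_H|_N$ if $N$ is open or normal in $H$. The closed subgroups form a compact space $\Sub(G)$ in the Chabauty-Fell topology. We fix left Haar measures such that $N\mapsto\int_Nf(n)\,dn$ is continuous for every $f\in C_c(G)$; see \cite[Appendix~H]{Wil}. It follows that if $N_j\to N$ and $N_j\ni n_j\to n$, then $n\in N$ and $\gamma_{N_j}(n_j)\to\gamma_N(n)$.

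An \emph{$N$-cut-off} for a set $Z\subset G$ is a function $\beta\in C_c(G)^+$ with $\int_N\beta(gn)\,dn=1$ for $g\in Z$. These can be chosen uniformly in $N$. Indeed, given a compact $K\subset G$, take $\beta_K\in C_c(G)^+$ with $\int_N\beta_K(gn)\,dn\ge1$ for all $(g,N)\in K\times\Sub(G)$. Then
\begin{equation}\label{cutoff}
\beta_{K,N}(g)=\beta_K(g)\Big/\max\Bigl\{1,\int_N\beta_K(gn)\,dn\Bigr\}
\end{equation}
is an $N$-cut-off for $KN$, and $\beta_{K,N}\le\beta_K$.

Let $\Omega$ be a locally compact $G$-space. The pairs $(\omega,H)$ such that $H$ fixes $\omega$ form a closed subset $\Sigma(\Omega)$ of $\Omega\times\Sub(G)$. Given such a pair and a unitary representation $\tau$ of $H$, let $\FF(H,\tau)$ be the space of continuous functions $\eta\colon G\to\HH_\tau$ that have compact support modulo $H$ and satisfy $\eta(gh)=\gamma_H(h)\inv\tau_h\inv\eta(g)$. Put $\|\eta\|^2=\int_G\beta(g)\|\eta(g)\|^2\,dg$, where $\beta$ is any $H$-cut-off for $\supp\eta$. The induced representation $\Ind(\omega,H,\tau)$ of $C_0(\Omega)\rtimes G$ acts on the completion by
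\[
(b\cdot_\omega\eta)(g)=\int_Gb(g\omega,h)\eta(h\inv g)\,dh\quad\text{for }b\in C_c(\Omega\times G).
\]
Induction preserves weak containment and can be done in stages \cite[Chapter~5]{Wil}. The vectors
\[
(f\otimes\zeta)(g)=\int_H\gamma_H(h)f(gh)\tau_h\zeta\,dh\qquad(f\in C_c(G),\ \zeta\in\HH_\tau)
\]
span a dense subspace. They satisfy $b\cdot_\omega(f\otimes\zeta)=(b\cdot_\omega f)\otimes\zeta$ and
\begin{equation}\label{norm}
\|f\otimes\zeta\|^2=\int_H\gamma_H(h)(f^**f)(h)\la\zeta,\tau_h\zeta\ra\,dh.
\end{equation}

When $\tau$ is the trivial representation of $N$, we write $\FF_N$, $\HH_N$, $\lambda_{\omega,N}$ and $\Theta_Nf$ for the function space, its completion, the representation and $f\otimes1$. Every $\eta\in\FF_N$ equals $\Theta_N(\beta\eta)$ for a cut-off $\beta$. The right translation $\eta\mapsto\eta(\,\cdot\,t)$ is a positive multiple of a unitary $R_t\colon\HH_N\to\HH_{tNt\inv}$, which intertwines $\lambda_{\omega,N}$ with $\lambda_{t\omega,tNt\inv}$. If $t$ normalizes $N$, then $R_t\Theta_Nf$ is a positive multiple of $\Theta_N(f(\,\cdot\,t))$, with a constant independent of $f$.

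Suppose that $N$ is normal in a closed subgroup $M$ fixing $\omega$. Then $R$ is a unitary representation of $M/N$ commuting with $\lambda_{\omega,N}$. Let $P$ be the projection onto its invariant vectors. The coefficients of $R$ at vectors of $\FF_N$ have compact support, so $P=0$ unless $M/N$ is compact. If $M/N$ is compact, then $R_t\eta=\gamma_M(t)\eta(\,\cdot\,t)$, the projection $P$ maps $\FF_N$ onto $\FF_M\subset\FF_N$, and the restriction of $\lambda_{\omega,N}$ to $P\HH_N$ is equivalent to $\lambda_{\omega,M}$.

\begin{lem}\label{limits}
Let $(\omega_j,N_j)\to(\omega,N)$ in $\Sigma(\Omega)$ and let $b\in C_0(\Omega)\rtimes G$. Write $\lambda_j=\lambda_{\omega_j,N_j}$ and $\Theta_j=\Theta_{N_j}$.
\begin{enumerate}
\item If $f_j\to f$ in $C_c(G)$ and $g_j\to g$, then $(\Theta_jf_j)(g_j)\to(\Theta_Nf)(g)$,
\[
\|\Theta_jf_j\|\to\|\Theta_Nf\|,\quad\text{and}\quad
\|\lambda_j(b)\Theta_jf_j\|\to\|\lambda_{\omega,N}(b)\Theta_Nf\|.
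\]
In particular $\lambda_{\omega,N}\prec\{\lambda_j\}$.
\item Let $K\subset G$ be compact, let $\eta_j\in\FF_{N_j}$ be unit vectors supported in $KN_j$, and let $\eps>0$. After passing to a subnet, there is $f\in C_c(G)$ with $\|\Theta_Nf\|\le1$ and $\limsup_j\|\lambda_j(b)(\eta_j-\Theta_jf)\|\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first two limits follow from \eqref{norm} and the continuity of the Haar measures and of $\gamma$. If $b\in C_c(\Omega\times G)$, then $b\cdot_{\omega_j}f_j\to b\cdot_\omega f$ in $C_c(G)$, which gives the third. The general case follows by density.

(ii) Put $f_j=\beta_{K,N_j}\eta_j$, so that $\Theta_jf_j=\eta_j$. These functions are supported in $\supp\beta_K$, and $\|f_j\|_1^2\le\|\beta_K\|_1$ by the Cauchy-Schwarz inequality. Choose $\kappa\in C_c(G)^+$ of integral one with $\|b-b\kappa\|\le\eps$, where $\kappa$ is viewed as a multiplier. The functions $\kappa*f_j$ are uniformly bounded and equicontinuous, with supports in one compact set. So a subnet converges in $C_c(G)$ to some $f$. Since $\Theta_j(\kappa*f_j)=\lambda_j(\kappa)\eta_j$, part (i) gives $\|\Theta_Nf\|\le1$ and $\|\lambda_j(\kappa)\eta_j-\Theta_jf\|\to0$.
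\end{proof}

The weak containment in the next lemma is known (compare \cite{BLS}). We need the particular vectors that produce it.

\begin{lem}\label{bump}
Let $(\omega,L)\in\Sigma(\Omega)$, and let $\theta\colon L\to H$ be a continuous homomorphism into a locally compact group, with kernel $N$. Let $\tau$ be the left regular representation of $H$ composed with $\theta$. For each identity neighborhood $W$ in $H$ there is $\zeta_W\in C_c(H)$, supported in $W$, such that
\[
\lim_W\|f\otimes\zeta_W\|=\|\Theta_Nf\|\quad\text{for all }f\in C_c(G).
\]
If $L$ is amenable, then $\Ind(\omega,L,\tau)$ and $\lambda_{\omega,N}$ have the same kernel.
\end{lem}

\begin{proof}
Take $\zeta_W\ge0$ nonzero. Then $p_W(l)=\la\zeta_W,\tau_l\zeta_W\ra$ is a nonnegative continuous function on $L/N$ that is positive at $1$ and vanishes unless $\theta(l)\in WW\inv$. Give $L/N$ the Haar measure for which Weil's formula holds, and scale $\zeta_W$ so that $p_W$ has integral one over a fixed compact identity neighborhood. If $C\subset L/N$ is compact and $1\notin C$, then the compact set $\theta(C)$ misses $1$, so $p_W$ vanishes on $C$ for small $W$. Hence $\int_LFp_W\,dl\to\int_NF\,dn$ for all $F\in C_c(L)$. Now use \eqref{norm} and $\gamma_L|_N=\gamma_N$.

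Applying this to $f$ and $b\cdot_\omega f$ gives $\lambda_{\omega,N}\prec\Ind(\omega,L,\tau)$. If $L$ is amenable, then $\tau$ is weakly contained in the regular representation of $L/N$, and induction in stages gives the converse.
\end{proof}

The action on $\Omega$ is \emph{amenable} \cite[Section~2]{AD} if for every compact $S\subset\Omega\times G$ and $\eps>0$ there is $\nu\in C_c(\Omega\times G)^+$ such that $\int\nu(\omega,k)\,dk\le1$ for all $\omega$ and, for $(\omega,h)\in S$,
\begin{equation}\label{amenable}
\int_G\nu(\omega,k)\,dk=1,\qquad\int_G|\nu(\omega,k)-\nu(h\inv\omega,h\inv k)|\,dk\le\eps^2.
\end{equation}
Amenability passes to every $G$-space that maps equivariantly to $\Omega$. It implies that the stabilizers are amenable, and that $\bigoplus_\omega\lambda_{\omega,1}$ is faithful on $C_0(\Omega)\rtimes G$ \cite[Theorem~5.3]{AD}.

Given $(\omega,N)\in\Sigma(\Omega)$, we say that an operator $T$ on $\FF_N$ is \emph{$S$-controlled with bound $c$} if
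\[
(T\eta)(g)=\int_G\eta(h\inv g)\,d\mu_g(h),
\]
where $\mu_g$ is a complex Radon measure concentrated on $\{h:(g\omega,h)\in S\}$, and if there is an operator $T'$ on $\FF_N$ of norm at most $c$ with
\[
\int_G|\eta(h\inv g)|\,d|\mu_g|(h)\le(T'|\eta|)(g).
\]
For example, if $b\in C_c(\Omega\times G)$, then $\lambda_{\omega,N}(b)$ is $(\supp b)$-controlled with bound $\|b\|_1$, as we see by taking $T'=\lambda_{\omega,N}(|b|)$. We write $\|T\|_Z$ for the norm of $T$ on the functions supported in $Z$.

\begin{lem}\label{localization}
Suppose that $G$ acts amenably on $\Omega$. For each compact $S\subset\Omega\times G$ and $\eps>0$ there is a compact $K\subset G$ with the following property. If $(\omega,N)\in\Sigma(\Omega)$, if $T$ is $S$-controlled with bound $c$, and if $\eta\in\FF_N$, then
\[
\|T\eta\|\le\Bigl(c\eps+\sup\bigl\{\|T\|_{KtN}:t\in K\inv\supp\eta\bigr\}\Bigr)\|\eta\|.
\]
\end{lem}

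\begin{proof}
Take $\nu$ as in \eqref{amenable}, and let $K$ be the projection of its support to $G$. Define
\[
\chi_t(g)=\Bigl(\Delta_G(t)\inv\int_N\nu(g\omega,gnt\inv)\,dn\Bigr)^{1/2}.
\]
This is continuous in $(g,t)$, and $\chi_t$ is right $N$-invariant and supported in $KtN$. Choose a compact $C$ such that $CN$ contains the supports of $\eta$ and $T'|\eta|$, and an $N$-cut-off $\beta$ for $K\inv CN$. The measure $\Delta_G(t)\inv dt$ is right invariant, so the substitution $t\mapsto tn$ gives
\[
\int_G\beta(t)\chi_t(g)^2\,dt=\int_G\nu(g\omega,k)\,dk\quad\text{for }g\in CN.
\]
This is at most $1$, and equals $1$ if $(T\eta)(g)\ne0$. The same substitution and the inequality $|x^{1/2}-y^{1/2}|^2\le|x-y|$ give
\[
\int_G\beta(t)|\chi_t(g)-\chi_t(h\inv g)|^2\,dt\le\eps^2
\]
whenever $g,h\inv g\in CN$ and $(g\omega,h)\in S$. By Minkowski's inequality,
\[
\Bigl(\int_G\beta(t)\bigl|(\chi_tT\eta-T(\chi_t\eta))(g)\bigr|^2dt\Bigr)^{1/2}\le\eps\,(T'|\eta|)(g)
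\]
for all $g$. The domination by $T'$ also shows that the integrand is jointly continuous, so we may integrate over $g$ and change the order. We obtain
\begin{align*}
\|T\eta\|&=\Bigl(\int_G\beta(t)\|\chi_tT\eta\|^2dt\Bigr)^{1/2}\\
&\le c\eps\|\eta\|+\Bigl(\int_G\beta(t)\|T(\chi_t\eta)\|^2dt\Bigr)^{1/2}.
\end{align*}
Finally, $\chi_t\eta$ is supported in $KtN$, it is zero unless $t\in K\inv\supp\eta$, and $\int\beta(t)\|\chi_t\eta\|^2dt\le\|\eta\|^2$.
\end{proof}

\section{The correspondence of a cocycle}\label{corr}

Let $G$ act on a topological graph $E=(E^0,E^1,r,s)$. Thus $E^0$ and $E^1$ are locally compact $G$-spaces, $r$ and $s$ are continuous and equivariant, and $s$ is a local homeomorphism. Let $\varphi\colon G\times E^1\to G$ be a cocycle in the sense of \cite[Definition~3.3]{BKQ}, that is, a continuous map with
\[
\varphi(gh,e)=\varphi(g,he)\varphi(h,e)\quad\text{and}\quad\varphi(g,e)s(e)=gs(e).
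\]
Put $B=C_0(E^0)\rtimes G$ and $D=C_0(E^1)\rtimes G$. The range map induces a nondegenerate homomorphism $B\to M(D)$, through which we regard representations of $D$ as representations of $B$. In this way $\lambda_{e,N}$ becomes $\lambda_{r(e),N}$.

Let $X$ be the graph correspondence \cite{Ka1}. The Hilbert $B$-module $Y=X\rtimes G$ is the completion of $C_c(E^1\times G)$ for the inner product
\begin{equation}\label{ip}
\la\xi,\eta\ra(v,g)=\int_G\sum_{s(e)=hv}\overline{\xi(e,h)}\eta(e,hg)\,dh.
\end{equation}
Convergence in the inductive limit topology implies convergence in $Y$ \cite[Lemma~3.1]{BKQ}. For $a\in C_b(E^1)$ and $g\in G$ we have adjointable operators
\[
(m(a)\xi)(e,h)=a(e)\xi(e,h),\qquad(U_g\xi)(e,h)=\xi(g\inv e,g\inv h).
\]
It is standard that $\KK(Y)=\KK(X)\rtimes G$ with canonical unitaries $U_g$ \cite{Com}, and that $C_0(E^1)$ acts on $X$ by compact operators \cite[Section~1]{Ka1}. So $m(a)U(\kappa)\in\KK(Y)$ for $a\in C_c(E^1)$ and $\kappa\in C_c(G)$. Consequently $T\in\LL(Y)$ is compact if and only if
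\begin{equation}\label{compact}
\lim_i\|T-m(a_i)T\|=0\quad\text{and}\quad\lim_{w\to1}\|(U_w-1)T\|=0,
\end{equation}
where $(a_i)$ is an approximate identity of $C_0(E^1)$.

For $e\in E^1$ let $H_e$ be the stabilizer of $s(e)$. The stabilizer $G_e$ of $e$ is open in $H_e$. More generally, since $s$ is locally injective,
\begin{equation}\label{eventually}
e_j\to e,\ \ H_{e_j}\ni k_j\to k\in G_e\quad\Longrightarrow\quad k_j\in G_{e_j}\text{ eventually.}
\end{equation}
The cocycle restricts to a homomorphism
\[
\theta_e=\varphi(\,\cdot\,,e)\colon G_e\to H_e
\]
with kernel $N_e$. It also defines an action $g\cdot(e,h)=(ge,\varphi(g,e)h)$ of $G$ on $E^1\times G$, in which $(e,h)$ has stabilizer $N_e$. In particular $N_{ge}=gN_eg\inv$. Put
\[
c(g,e)=g\inv\varphi(g,e)\in H_e\quad\text{and}\quad d(g,e)=\gamma_{H_e}(c(g,e)).
\]
The function $d$ plays the role of the adjoining function in \cite{Hol1}. Its continuity needs an argument, because $e\mapsto H_e$ need not be continuous.

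\begin{lem}\label{modular}
The function $d$ is continuous and satisfies $d(gh,e)=d(g,he)d(h,e)$. Moreover $d(n,e)=\gamma_{N_e}(n)\inv$ for $n\in N_e$.
\end{lem}

\begin{proof}
The cocycle identity for $d$ follows from $c(gh,e)=h\inv c(g,he)h\cdot c(h,e)$. The last formula holds because $N_e$ is normal in $G_e$, which is open in $H_e$.

Let $(g_j,e_j)\to(g,e)$ and put $x=c(g,e)$. Passing to a subnet, we may assume that $H_{e_j}$ converges to some $M\subset H_e$. Then $x\in M$ and $d(g_j,e_j)\to\gamma_M(x)$. Let $k\in H_e$. Since $ks(e_j)\to s(e)$, there are edges $e_j'\to e$ with $s(e_j')=ks(e_j)$. Then $k\inv c(g,e_j')k\in H_{e_j}$, and so $k\inv xk\in M$. Thus $x$ lies in $M_0=\bigcap_{k\in H_e}kMk\inv$, which is normal in both $M$ and $H_e$. Therefore $\gamma_M(x)=\gamma_{M_0}(x)=d(g,e)$.
\end{proof}

For $\xi\in C_c(E^1\times G)$ we define
\begin{equation}\label{V}
(V_g\xi)(e,h)=d(g\inv,e)\,\xi\bigl(g\inv\cdot(e,h)\bigr).
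\end{equation}
The formula in \cite{BKQ} has no factor $d$. The two agree if $G$ is discrete, if $E$ is a directed graph, or if $\varphi(g,e)=g$.

We shall study $V$ one fiber at a time. For $v\in E^0$ let
\[
\Xi_v=\{(e,h)\in E^1\times G:s(e)=hv\}.
\]
The map $(h,e)\mapsto(he,h)$ identifies $G\times s\inv(v)$ with this closed set, and we give it the product of Haar and counting measure. Then $\la\xi,\eta\ra(v,1)$ is the inner product of $\xi$ and $\eta$ in $L^2(\Xi_v)$. It follows that $Y\otimes_{\lambda_{v,1}}L^2(G)\simeq L^2(\Xi_v)$, by the unitary that takes $\xi\otimes(h\mapsto b(hv,h))$ to $(\xi\cdot b)|_{\Xi_v}$. So every $T\in\LL(Y)$ induces an operator $T_v$ on $L^2(\Xi_v)$, which is given by the same formula if $T$ preserves $C_c(E^1\times G)$. If the action on $E^0$ is amenable, then $\|T\|=\sup_v\|T_v\|$.

For $e\in s\inv(v)$ let $\Xi^e\subset\Xi_v$ correspond to $G\times H_ee$. These clopen sets partition $\Xi_v$. For $k\in H_e$ the right translation
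\[
(\rho_k\xi)(e',h)=\Delta_G(k)^{1/2}\xi(e',hk)
\]
is a unitary on $L^2(\Xi_v)$ that commutes with $m$, $U$ and $V$. All of these operators preserve $L^2(\Xi^e)$. Consider the surjection
\[
\sigma_e\colon G\times H_e\to\Xi^e,\qquad\sigma_e(g,k)=g\cdot(e,k).
\]
Its fibers are the sets $\{(gl,\theta_e(l)\inv k):l\in G_e\}$. It is open: in the coordinates $G\times H_ee$ it is the homeomorphism $(g,k)\mapsto(gc(g,e)k,c(g,e)k)$ followed by $(h,k)\mapsto(h,k\inv e)$. Let $\tau_e$ be the left regular representation of $H_e$ composed with $\theta_e$.

\begin{prop}\label{fibers}
\begin{enumerate}
\item The pair $(m,V)$ is a covariant representation of $(C_0(E^1),G)$ on $Y$. Let $\Phi\colon D\to\LL(Y)$ be its integrated form.
\item The representation of $D$ on $L^2(\Xi^e)$ is unitarily equivalent to $\Ind(e,G_e,\tau_e)$. For $f\in C_c(G)$ and $\zeta\in C_c(H_e)$, the vector $f\otimes\zeta$ corresponds to a function supported in $\sigma_e(\supp f\times\supp\zeta)$.
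\item Suppose that $\theta_e$ is open. Then the $G$-orbits in $\Xi^e$ are open, and right translations permute them transitively. The formula
\begin{equation}\label{orbit}
\eta(g)=d(g,e)\,\xi(g\cdot(e,1))
\end{equation}
maps $C_c(G\cdot(e,1))$ onto $\FF_{N_e}$. It is a positive multiple of a unitary, which carries the representation of $D$ to $\lambda_{e,N_e}$, and $\rho_{\theta_e(l)}$ to $R_l$ for $l\in G_e$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H=H_e$. The normalization of Haar measure on $G_e$ only affects constants, so we use the restriction from $H$. For $\xi\in C_c(\Xi^e)$ put
\[
(Z\xi)(g)(k)=d(g,e)\gamma_H(k)\,\xi(\sigma_e(g,k)).
\]
Since $d(l,e)=\gamma_H(l)\inv\gamma_H(\theta_e(l))$ for $l\in G_e$, the description of $\sigma_e$ shows that $Z\xi\in\FF(G_e,\tau_e)$. It also shows that $f\otimes\zeta=Z\xi$ for some $\xi$ supported as in (ii). Left invariance on $H$ gives $\|(Z\xi)(g)\|^2=\int_H\gamma_H(k)^2|\xi(ge,gk)|^2dk$. Let $\beta$ be a $G_e$-cut-off for $\supp Z\xi$. Substituting $g=hk\inv$ and then inverting $k$, we find
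\[
\|Z\xi\|^2=\int_G\int_H\beta(hk)|\xi(hke,h)|^2\,dk\,dh
=\int_G\sum_{e'\in He}|\xi(he',h)|^2\,dh.
\]
So $Z$ extends to a unitary. By Lemma~\ref{modular} we have $(ZV_t\xi)(g)=(Z\xi)(t\inv g)$, and clearly $(Zm(a)\xi)(g)=a(ge)(Z\xi)(g)$.

It follows that $V_t$ preserves $\la\xi,\eta\ra(v,1)$ for every $v$. Since $V_t$ commutes with right translation in the group variable, it preserves the whole inner product \eqref{ip}. Lemma~\ref{modular} shows that $V$ is multiplicative and that $t\mapsto V_t\xi$ is continuous in the inductive limit topology. Thus $V$ is a strongly continuous unitary representation on $Y$. Covariance is immediate, and this proves (i) and (ii).

If $\theta_e$ is open, then $G\cdot(e,1)=\sigma_e(G\times\theta_e(G_e))$ is open and homeomorphic to $G/N_e$, and the other orbits are its right translates. For $\xi$ supported in this orbit, $(Z\xi)(g)$ is supported in the open subgroup $\theta_e(G_e)\simeq G_e/N_e$, where
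\[
(Z\xi)(g)(\theta_e(l))=\gamma_{G_e}(l)\eta(gl).
\]
Up to a constant, $\eta\mapsto Z\xi$ is therefore the unitary of induction in stages for $N_e\subset G_e\subset G$. The last assertion follows from $g\cdot(e,\theta_e(l))=gl\cdot(e,1)$.
\end{proof}

\begin{defn}
The correspondence $\yphi$ is $Y$ with the left action $\phi$ obtained by composing $B\to M(D)$ with $\Phi$. We write $J$ for its Katsura ideal and $\lambda_e$ for $\lambda_{e,N_e}$.
\end{defn}

Right translations will provide our test for noncompactness.

\begin{lem}\label{test}
Let $T\in\KK(Y)$. Suppose that $k_j\to1$, that $k_j$ fixes $v_j\in E^0$, and that $\xi_j\in L^2(\Xi_{v_j})$ is a bounded net supported in one compact subset of $E^1\times G$. Then $\|T_{v_j}(1-\rho_{k_j})\xi_j\|\to0$.
\end{lem}

\begin{proof}
Since $T$ is a norm limit of operators $TU(\kappa)$ with $\kappa\in C_c(G)$, it suffices to prove the conclusion for $U(\kappa)$ in place of $T$. In the coordinates $G\times s\inv(v_j)$ the $\xi_j$ are supported in one compact set $C\times C'$, and $U(\kappa)$ is left convolution by $\kappa$ in the first variable. By \eqref{eventually} and compactness, $k_j$ eventually fixes every edge in $C'\cap s\inv(v_j)$. Then $\rho_{k_j}$ acts on $\xi_j$ by the right regular representation in the first variable. Convolution by $\kappa$ commutes with this representation and is a Hilbert-Schmidt operator $L^2(C)\to L^2(G)$, so the assertion follows from strong continuity.
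\end{proof}

\section{The Katsura ideal}\label{ideal}

The homomorphism $\theta_e$ is open if and only if the image of some compact set is a neighborhood of $1$ in $H_e$. Indeed, finitely many translates of any compact identity neighborhood cover such a set, so the image of that neighborhood has interior. We need a locally uniform version of this property.

\begin{defn}
An edge $e$ is \emph{tame} if there are a neighborhood $O$ of $e$, an identity neighborhood $W\subset G$ and a compact $C\subset G$ such that
\[
W\cap H_{e'}\subset\theta_{e'}(C\cap G_{e'})\quad\text{for all }e'\in O.
\]
\end{defn}

The set $\Et$ of tame edges is open. It is also invariant, because conjugation by $\varphi(g,e')$ takes $H_{e'}$ to $H_{ge'}$ and $\theta_{e'}(l)$ to $\theta_{ge'}(glg\inv)$, and $\varphi(g,e')$ stays in a compact set for $e'$ near $e$. Every edge is tame if $G$ is discrete or, by \eqref{eventually}, if $\varphi(g,e)=g$.

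Let $\Gamma$ be the closure of $\{(e,N_e):e\in E^1\}$ in $\Sigma(E^1)$. Suppose that $(e_j,N_{e_j})\to(e,N)$. Then $N\subset N_e$. For $n\in N_e$, the elements $n_j=c(n,e_j)\inv$ lie in $H_{e_j}$ and converge to $n$. By \eqref{eventually} we may therefore assume that
\begin{equation}\label{nj}
n_j\in G_{e_j},\qquad n_j\to n,\qquad\theta_{e_j}(n_j)\to1.
\end{equation}
Since $n_j$ normalizes $N_{e_j}$, the group $N$ is normal in $N_e$. We let $\lambda^\circ_{e,N}$ be the restriction of $\lambda_{e,N}$ to the orthogonal complement of the vectors fixed by $R(N_e)$. As we saw in Section~\ref{prelims},
\begin{equation}\label{split}
\lambda_{e,N}\simeq\begin{cases}\lambda^\circ_{e,N}\oplus\lambda_e&\text{if $N_e/N$ is compact,}\\ \lambda^\circ_{e,N}&\text{otherwise.}\end{cases}
\end{equation}
In particular $\lambda^\circ_{e,N}$ is zero if $N=N_e$.

Let $\EE$ be the set of the following representations of $B$:
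\begin{enumerate}
\item[(a)] $\lambda_{v,N}$, where $(v,N)=\lim_j(r(e_j),N_{e_j})$ for some net $e_j\to\infty$ in $E^1$;
\item[(b)] $\lambda_e$, where $e$ is not tame;
\item[(c)] $\lambda^\circ_{e,N}$, where $(e,N)\in\Gamma$ and $N\ne N_e$.
\end{enumerate}
If $G$ is discrete, then \eqref{nj} shows that $N=N_e$ for all $(e,N)\in\Gamma$, so only (a) occurs.

\begin{thm}\label{main}
Let $\varphi$ be a cocycle for an action of a locally compact group $G$ on a topological graph $E$, and suppose that the action on $E^0$ is amenable. Then
\[
\ker\phi=\ker\{\lambda_e:e\in E^1\}\quad\text{and}\quad\phi\inv(\KK(\yphi))=\ker\EE.
\]
Consequently $J=\ker\EE\cap\bigl(\ker\{\lambda_e:e\in E^1\}\bigr)^\perp$.
\end{thm}

\begin{proof}
The groups $G_e$ are amenable, so Proposition~\ref{fibers}(ii) and Lemma~\ref{bump} give
\begin{equation}\label{sup}
\|\Phi(x)\|=\sup_{e\in E^1}\|\lambda_e(x)\|\quad\text{for }x\in M(D).
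\end{equation}
This proves the formula for $\ker\phi$. Whenever a net of edges $e_j$ is in use, we abbreviate $N_{e_j}$, $\lambda_{e_j}$ and $\Theta_{N_{e_j}}$ to $N_j$, $\lambda_j$ and $\Theta_j$. In Steps 1--3 we assume that $\phi(b)$ is compact and show that $b\in\ker\EE$. Steps 4 and 5 prove the converse.

\smallskip
\emph{Step 1: the family} (a). Let $e_j\to\infty$ and $(r(e_j),N_j)\to(v,N)$. Given $\eps>0$, choose $a\in C_c(E^1)$ with $\|\phi(b)(1-m(a))\|\le\eps$. For $f\in C_c(G)$ we eventually have $\lambda_j(a)\Theta_jf=0$, and then $\|\lambda_j(b)\Theta_jf\|\le\eps\|\Theta_jf\|$ by \eqref{sup}. Lemma~\ref{limits}(i) gives $\|\lambda_{v,N}(b)\|\le\eps$.

\smallskip
\emph{Step 2: the family} (b). If $e$ is not tame, there are nets $e_j\to e$ and $H_{e_j}\ni k_j\to1$ such that, for each compact $C$, eventually $k_j\notin\theta_{e_j}(C\cap G_{e_j})$. We may assume that $N_j\to N$. Since $N_e/N$ is amenable, $\lambda_e\prec\lambda_{e,N}$. So it suffices to prove that $\lambda_{e,N}(b)=0$.

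Fix $f\in C_c(G)$, $\eps>0$ and $b'\in C_c(E^0\times G)$ with $\|b-b'\|\le\eps$. Put $f_j'=b'\cdot_{r(e_j)}f$, and let $C$ be a compact set containing the supports of $f$ and all $f_j'$. For large $j$, the element $k_j$ lies outside the compact set $\theta_{e_j}(C\inv C\cap G_{e_j})$. Choose an identity neighborhood $W_j\subset H_{e_j}$ such that $W_jk_jW_j\inv$ still misses this set, with all $W_j$ inside one compact subset of $G$. By the description of the fibers of $\sigma_{e_j}$,
\[
\sigma_{e_j}(C\times W_j)\cap\sigma_{e_j}(C\times W_jk_j\inv)=\varnothing.
\]
By Lemma~\ref{bump} there is $\zeta_j$, supported in $W_j$, such that the norms of $\xi_j=f\otimes\zeta_j$ and $\xi_j'=f_j'\otimes\zeta_j$ are within $\eps$ of $\|\Theta_jf\|$ and $\|\Theta_jf_j'\|$. Regard these vectors as elements of $L^2(\Xi^{e_j})$. Then $\xi_j'=\phi(b')_{s(e_j)}\xi_j$, and $\xi_j'$ and $\rho_{k_j}\xi_j'$ have disjoint supports. Hence
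\[
\|\xi_j'\|\le\|(1-\rho_{k_j})\xi_j'\|\le\|\phi(b)_{s(e_j)}(1-\rho_{k_j})\xi_j\|+2\eps\|\xi_j\|.
\]
The first term on the right tends to $0$ by Lemma~\ref{test}. In the limit,
\[
\|\lambda_{e,N}(b')\Theta_Nf\|-\eps\le2\eps(\|\Theta_Nf\|+\eps).
\]
Letting $\eps\to0$, we get $\lambda_{e,N}(b)\Theta_Nf=0$.

\smallskip
\emph{Step 3: the family} (c). Let $(e_j,N_j)\to(e,N)$. If $e_j$ is frequently not tame, then $\lambda_{e,N}(b)=0$ by Step 2 and Lemma~\ref{limits}(i). So we may assume that every $\theta_{e_j}$ is open. Let $n\in N_e$, and take $n_j$ as in \eqref{nj}. Proposition~\ref{fibers}(iii) and Lemma~\ref{test} give
\[
\|\lambda_j(b)(1-R_{n_j})\Theta_jf\|\to0\quad\text{for }f\in C_c(G).
\]
There are positive constants with $R_{n_j}\Theta_jf=\alpha_j\Theta_j(f(\,\cdot\,n_j))$ and $R_n\Theta_Nf=\alpha\Theta_N(f(\,\cdot\,n))$ for all $f$. Comparing norms and using Lemma~\ref{limits}(i), we see that $\alpha_j\to\alpha$. The same lemma now yields $\lambda_{e,N}(b)(1-R_n)\Theta_Nf=0$. The ranges of the operators $1-R_n$ span a dense subspace of the space of $\lambda^\circ_{e,N}$, so $\lambda^\circ_{e,N}(b)=0$.

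\smallskip
\emph{Step 4: reduction to a compact set of tame edges.} From now on let $b\in\ker\EE$. We first observe that $\lambda_{v,N}(b)=0$ whenever $(r(e_j),N_j)\to(v,N)$ and $e_j$ eventually leaves every compact subset of $\Et$. Indeed, a subnet of $e_j$ tends either to infinity or to an edge that is not tame. In the first case (a) applies, and in the second (b), (c) and \eqref{split} do.

Fix $\eps>0$ and $b'\in C_c(E^0\times G)$ with $\|b-b'\|\le\eps$. Take $K$ from Lemma~\ref{localization}, for $S=\supp b'$, such that the error term for the bound $\|b'\|_1$ is at most $\eps$. We claim that there is a compact $C\subset\Et$ with
\begin{equation}\label{small}
\|\lambda_e(b')\|_{KN_e}\le3\eps\quad\text{for all }e\in E^1\setminus C.
\end{equation}
Otherwise there are edges $e_j$ leaving every compact subset of $\Et$, and unit vectors $\eta_j$ supported in $KN_j$, with $\|\lambda_j(b')\eta_j\|>3\eps$. Since $\lambda_j(b')\eta_j\ne0$, the vertices $r(e_j)$ lie in a compact set. So we may assume that $(r(e_j),N_j)\to(v,N)$. Along a subnet, Lemma~\ref{limits} gives
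\[
\limsup_j\|\lambda_j(b')\eta_j\|\le\eps+\|\lambda_{v,N}(b')\|\le2\eps,
\]
a contradiction.

Choose $a\in C_c(\Et)$ with $0\le a\le1$ and $a=1$ on a neighborhood of $KC$. Let $\eta\in\lambda_e(1-a)\FF_{N_e}$ and $t\in K\inv\supp\eta$. Then $te\notin C$, so right translation by $t$ and \eqref{small} give
\[
\|\lambda_e(b')\|_{KtN_e}=\|\lambda_{te}(b')\|_{KN_{te}}\le3\eps.
\]
By Lemma~\ref{localization}, $\|\lambda_e(b')\eta\|\le4\eps\|\eta\|$. Now \eqref{sup} shows that
\[
\|\phi(b)-\phi(b)m(a)\|\le5\eps.
\]

\smallskip
\emph{Step 5: compactness over the tame edges.} It remains to prove that $\phi(b)m(a)$ is compact for $a\in C_c(\Et)$. This operator is $\Phi(x)$, where $x=ba\in C_0(\Et)\rtimes G$, and $\lambda^\circ_{e,N}(x)=0$ for all $(e,N)\in\Gamma$. The first condition in \eqref{compact} holds because $x\in D$. To check the second, fix $\eps>0$ and $x'\in C_c(\Et\times G)$ with $\|x-x'\|\le\eps$, and put $T^w=(U_w-1)\Phi(x')$. It suffices to show that
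\begin{equation}\label{goal}
\limsup_{w\to1}\|T^w\|\le5\eps.
\end{equation}

We begin by describing $U_w$ on the orbits. Let $C\subset\Et$ be compact. As $w\to1$, the element $c(w\inv,e)\inv$ of $H_e$ tends to $1$ uniformly for $e\in C$. By tameness, for $w$ near $1$ it equals $\theta_e(l)$ with $l$ in a fixed compact set. The elements $q(w,e)=w\inv l$ then lie in one compact set $Q\ni1$, and
\begin{equation}\label{move}
(w\inv e,w\inv h)=q(w,e)\cdot(e,h)\quad\text{for }e\in C,\ h\in G.
\end{equation}
Suppose that $C$ is a neighborhood of a compact set $C_0$, and that $wC_0\subset C$. If $\xi$ is supported in $C_0\times G$, then $U_w\xi$ is supported in $C\times G$, and also in $Q\inv\cdot\supp\xi$. So $U_w$ preserves the orbit on which such a $\xi$ lives. In the coordinates \eqref{orbit} it is given by
\begin{equation}\label{Uw}
(U_w\eta)(g)=\frac{d(g,e)}{d(qg,e)}\,\eta(qg),\quad\text{where }ge\in C\text{ and }q=q(w,ge).
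\end{equation}

Take $C_0$ and $C_1$ to be the projections of $\supp x'$ to $\Et$ and $G$. The operator $T^w$ vanishes on $L^2(\Xi^e)$ if $e$ is not tame. If $e$ is tame and $w$ is near $1$, then $T^w$ preserves the $L^2$-space of each orbit in $\Xi^e$, and it commutes with right translations. Let $T^w_e$ be the resulting operator on $\FF_{N_e}$. By Proposition~\ref{fibers}(iii), $\|T^w\|=\sup_{e\in\Et}\|T^w_e\|$.

By \eqref{Uw}, the operator $T^w_e$ is $(C\times Q\inv C_1)$-controlled with bound $2\|x'\|_1$, the dominating operator being $(U_w+1)\Phi(|x'|)$. Moreover $R_t$ intertwines $T^w_e$ with $T^w_{te}$, since it corresponds to a multiple of right translation by $\varphi(t,e)$ on $E^1\times G$. So Lemma~\ref{localization}, applied to $\Omega=E^1$, gives a compact $K$ such that
\[
\|T^w\|\le\eps+\sup_{e\in\Et}\|T^w_e\|_{KN_e}\quad\text{for all $w$ near $1$.}
\]

Suppose that \eqref{goal} fails. Then there are $w_j\to1$, tame edges $e_j$, and unit vectors $\eta_j$ supported in $KN_j$, such that
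\begin{equation}\label{fails}
\inf_j\|(U_{w_j}-1)\lambda_j(x')\eta_j\|>4\eps.
\end{equation}
The $e_j$ lie in the compact set $K\inv C_1\inv C_0\subset\Et$, so we may assume that $(e_j,N_j)\to(e,N)\in\Gamma$. Take $f$ from Lemma~\ref{limits}(ii), applied to $x'$. Let $P$ be the projection of $\HH_N$ onto the vectors fixed by $R(N_e)$, and put
\[
\eta'=P\lambda_{e,N}(x')\Theta_Nf.
\]
Then $\eta'\in\FF_N\cap\FF_{N_e}$, so we can write $\eta'=\Theta_Nf'$. Also
\[
\|\lambda_{e,N}(x')\Theta_Nf-\eta'\|\le\|\lambda^\circ_{e,N}(x')\|\le\eps.
\]
By Lemma~\ref{limits}, $\limsup_j\|\lambda_j(x')\eta_j-\Theta_jf'\|\le2\eps$. We will therefore contradict \eqref{fails} once we show that the vectors $\eta_j'=(U_{w_j}-1)\Theta_jf'$ tend to $0$ in norm.

By \eqref{move}, applied to a larger set $C$, the $\eta_j'$ eventually lie in $\FF_{N_j}$ and are supported in $K'N_j$ for one compact $K'$. In view of \eqref{cutoff}, it is enough to show that $\eta_j'\to0$ uniformly on compact sets. So let $g_j\to g$ along a subnet. Enlarging $C$ again, we may use \eqref{Uw} at $g_j$ and assume that $q(w_j,g_je_j)\to q$. Passing to the limit in \eqref{move} gives $qg\cdot(e,1)=g\cdot(e,1)$, so $qg=gn$ with $n\in N_e$. By Lemmas~\ref{limits}(i) and~\ref{modular},
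\[
\eta_j'(g_j)\to\frac{d(g,e)}{d(gn,e)}\,\eta'(gn)-\eta'(g)=\gamma_{N_e}(n)\eta'(gn)-\eta'(g).
\]
This is $0$ because $\eta'\in\FF_{N_e}$, and the proof is complete.
\end{proof}

In \cite[Remark~3.10]{BKQ} it is asked when the construction passes to the reduced crossed product $B_r$. For discrete groups the proof above gives the answer, together with a version of Theorem~\ref{main} for nonamenable actions. Let $Y_r$ be the completion of $C_c(E^1\times G)$ over $B_r$, and let $\phi_r\colon B\to\LL(Y_r)$ be the left action.

\begin{prop}\label{reduced}
Let $G$ be discrete. Then $\ker\phi_r=\ker\{\lambda_e:e\in E^1\}$, and $\phi_r$ factors through $B_r$ if and only if every $N_e$ is amenable. If this holds and $G$ is exact, then $\phi_r\inv(\KK(Y_r))=\ker\EE$.
\end{prop}

\begin{proof}
The fibers $L^2(\Xi_v)$ always compute the norm of $\LL(Y_r)$, and every $\theta_e$ is open. So \eqref{sup} holds for $Y_r$ by Proposition~\ref{fibers}(iii), which gives the kernel. If $N$ is amenable, then $\lambda_{v,N}\prec\lambda_{v,1}$. Conversely, if $\lambda_{v,N}$ factors through $B_r$, then $\ell^2(G/N)\prec\ell^2(G)$, and restricting to $N$ shows that $N$ is amenable.

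For the last statement only Steps 1 and 4 are needed, since $m(a)$ is now compact for $a\in C_c(E^1)$. Apart from \eqref{sup}, these steps use amenability only to construct the functions $\chi_t$ in Lemma~\ref{localization}, for $N=N_e$. Let $F\subset G$ be finite. By exactness \cite[Theorem~5.1.6]{BO} there are a finite $K\subset G$ and probability measures $\nu_g$ on $K\inv g$ with $\|\nu_g-\nu_{h\inv g}\|_1\le\eps^2$ for $h\in F$. Applying a left invariant mean on $N$ to $n\mapsto\nu_{gn}(tn)$, we may assume in addition that $\nu_{gn}(tn)=\nu_g(t)$ for $n\in N$. With counting measures on the subgroups, $\chi_t(g)=\nu_g(tN)^{1/2}$ then has all the properties used in that lemma.
\end{proof}

\section{Generators and relations}\label{gen-rel}

For terminology on Toeplitz and Cuntz-Pimsner algebras we follow \cite{Kat04}. When $G$ is not discrete, the natural generators need not belong to these algebras, so we state the relations on Hilbert space.

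\begin{defn}
A \emph{representation of $(E,G,\varphi)$} on $\HH$ is a triple $(\psi,\pi,u)$, where $(\psi,\pi)$ is a Toeplitz representation of $X$ and $(\pi,u)$ is a nondegenerate covariant representation of $(C_0(E^0),G)$, such that
\begin{equation}\label{commutation}
u_g\Psi(\xi)=\Psi(V_g\xi),\quad\text{where }\Psi(\xi)=\int_G\psi(\xi(\,\cdot\,,h))u_h\,dh,
\end{equation}
for all $g\in G$ and $\xi\in C_c(E^1\times G)$. It is a \emph{CK-representation} if $(\psi,\pi)$ is Cuntz-Pimsner covariant.
\end{defn}

If $E$ is a directed graph, then $(\psi,\pi)$ is given by a Toeplitz $E$-family $\{P_v,S_e\}$, and \eqref{commutation} reduces to the familiar relation $u_gS_e=S_{ge}u_{\varphi(g,e)}$. Thus the next result extends \cite[Theorem~5.2]{BKQ}.

\begin{prop}\label{toeplitz}
The assignment $(\psi,\pi,u)\mapsto(\Psi,\pi\times u)$ gives a bijection between representations of $(E,G,\varphi)$ and representations of $\ty$.
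\end{prop}

\begin{proof}
Covariance of $(\pi,u)$ and \eqref{ip} give $\Psi(\xi)^*\Psi(\eta)=(\pi\times u)(\la\xi,\eta\ra)$, so $\Psi$ extends to $Y$. We also have $\pi(a)\Psi(\xi)=\Psi(m(a\circ r)\xi)$. Together with \eqref{commutation}, this shows that $(\Psi,\pi\times u)$ is a Toeplitz representation of $\yphi$.

Conversely, a representation of $\ty$ gives a Toeplitz representation $(\Psi,\pi\times u)$, and $\pi\times u$ is nondegenerate because $\phi$ is. For $x\in C_c(E^1)$ and $b\in C_c(E^0\times G)$ put $(xb)(e,h)=x(e)b(s(e),h)$. These functions span a dense subspace of $Y$, and $\la xb,x'b'\ra=b^*\la x,x'\ra b'$. So there is a unique bounded operator $\psi(x)$ with $\psi(x)(\pi\times u)(b)=\Psi(xb)$ for all $b$. It satisfies $\psi(x)^*\psi(x')=\pi(\la x,x'\ra)$ and $\pi(a)\psi(x)=\psi(a\cdot x)$. The integral formula for $\Psi$ holds on the functions $xb$, hence everywhere, and $u_g\Psi(\xi)=\Psi(V_g\xi)$ because $\Psi$ is a left module map.
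\end{proof}

The closed span of $\psi(X)\HH$ equals that of $\Psi(Y)\HH$, so it is invariant under $B$. We call the restriction of $\pi\times u$ to its orthogonal complement the \emph{defect representation}. If $P_0$ is the projection onto this complement and $\phi(b)$ is compact, then
\begin{equation}\label{defect}
(\pi\times u)(b)-\Psi^{(1)}(\phi(b))=(\pi\times u)(b)P_0.
\end{equation}
Hence a representation factors through $\oy$ if and only if its defect representation vanishes on $J$. In the same way, it is a CK-representation if and only if its defect representation vanishes on $J_X\rtimes G$. Every representation of $B$ is a defect representation, namely of the representation induced from it through the Fock module. Therefore the representations of $\oy$ are exactly the CK-representations if and only if $J=J_X\rtimes G$.

The regular representation $\lambda=\bigoplus_v\lambda_{v,1}$ of $B$ has a largest subrepresentation that is weakly contained in $\{\lambda_e:e\in E^1\}$. Let $\lambda^\perp$ be its complement.

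\begin{thm}\label{presentation}
Suppose that $G$ acts amenably on $E^0$. Then the representations of $\oy$ correspond exactly to the representations of $(E,G,\varphi)$ whose defect representation is weakly contained in $\EE\cup\{\lambda^\perp\}$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $\lambda^\perp$ acts on the essential subspace of $\lambda(\ker\phi)$. Since $\lambda$ is faithful, $\ker\lambda^\perp=(\ker\phi)^\perp$. Thus $J=\ker(\EE\cup\{\lambda^\perp\})$.
\end{proof}

Following \cite{EP}, we call $\varphi$ \emph{pseudo free} if every $N_e$ is trivial. In this case the relations are of Cuntz-Krieger type, but possibly at fewer vertices than one expects. Let $E^0_{\mathrm{inf}}$ be the set of limits of $r(e_j)$ with $e_j\to\infty$, and let $E^0_{\mathrm{sce}}=E^0\setminus\overline{r(E^1)}$. By \cite{Ka1}, $J_X=C_0(E^0_{\mathrm{rg}})$, where $E^0_{\mathrm{rg}}$ is the complement of $E^0_{\mathrm{inf}}\cup\overline{E^0_{\mathrm{sce}}}$.

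\begin{cor}\label{pseudofree}
Suppose that $G$ acts amenably on $E^0$ and that $\varphi$ is pseudo free. Then
\[
J=C_0\bigl(E^0_{\mathrm{rg}}\setminus r(E^1\setminus\Et)\bigr)\rtimes G.
\]
Thus $\oy$ is universal for CK-representations if and only if every edge with range in $E^0_{\mathrm{rg}}$ is tame. This always holds if $G$ is discrete.
\end{cor}

\begin{proof}
For an invariant set $F\subset E^0$ we have $\ker\{\lambda_{v,1}:v\in F\}=C_0(E^0\setminus\overline F)\rtimes G$. This follows from Lemma~\ref{limits}(i), exactness of full crossed products, and amenability of the action on $\overline F$. In particular $\ker\phi=C_0(E^0_{\mathrm{sce}})\rtimes G$, so $\lambda^\perp$ is the sum of the $\lambda_{v,1}$ with $v\in E^0_{\mathrm{sce}}$. Finally, $\EE$ consists of the $\lambda_{v,1}$ with $v$ in the closed set $E^0_{\mathrm{inf}}\cup r(E^1\setminus\Et)$.
\end{proof}

\section{Directed graphs}\label{graphs}

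In this section $E$ is a directed graph, and we make the annihilator of $\ker\phi$ explicit. The vertex stabilizers $G_v$ are open, and $\delta_vB\delta_v=C^*(G_v)$, where $\delta_v\in M(B)$ is the characteristic function of $v$. An ideal of $B$ is determined by its intersections with these corners. Put
\[
J_v=J\cap C^*(G_v)\quad\text{and}\quad I_v=\ker\phi\cap C^*(G_v).
\]
For $b\in C^*(G_v)$ and $x\in B$ we have $\|xb\|^2=\|b^*(\delta_vx^*x\delta_v)b\|$. So $b\in J_v$ if and only if $\phi(b)$ is compact and $I_vb=0$.

Call a unitary representation of $G_v$ \emph{edge-free} if no $N_e$ with $r(e)=v$ fixes a nonzero vector. The following lemma needs no hypothesis on $G$.

\begin{lem}\label{edgefree}
Every edge-free representation $\omega$ of $G_v$ vanishes on $J_v$.
\end{lem}

\begin{proof}
Passing to a subrepresentation, we may assume that $\omega$ is nondegenerate on $J_v$, and we must show that $\HH_\omega=0$. The algebra $C^*(G_v)$ embeds in $\oy$ by \cite[Proposition~4.11]{Kat04}. So $\omega$ is contained in the restriction of a representation of $\oy$, on $\HH$ say. By \eqref{defect},
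\[
\HH_\omega\subset\overline{J_v\HH}\subset\bigoplus_{r(e)=v}S_e\HH.
\]
Now $u_nS_e=S_e$ for $n\in N_e$. The projection onto $\HH_\omega$ commutes with $G_v$, so it maps $S_e\HH$ to $N_e$-fixed vectors, that is, to $0$.
\end{proof}

Let $\NN_v\subset\Sub(G_v)$ consist of the limits of $N_{e_j}$ as $e_j\to\infty$ in $r\inv(v)$, together with the groups $N_e$ for which $r(e)=v$ and $\theta_e$ is not open. If $N\subset G_v$ is compact, its normalized Haar measure defines a projection $p_N\in M(C^*(G_v))$. In the group von Neumann algebra of $G_v$ put
\[
z_v=\bigvee\{p_{N_e}:r(e)=v,\ N_e\text{ compact}\},
\]
the empty join being $0$. This projection is invariant under conjugation, hence central. We write $\lambda_{G_v/N}$ for the quasi-regular representations of $G_v$.

\begin{thm}\label{directed}
Suppose that a locally compact group $G$ acts on a directed graph $E$ with amenable vertex stabilizers. Then for every vertex $v$,
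\[
J_v=\{b\in C^*(G_v):z_vb=b\text{ and }\lambda_{G_v/N}(b)=0\text{ for all }N\in\NN_v\}.
\]
\end{thm}

\begin{proof}
The action on $E^0$ is amenable. The family (c) is empty, and $e$ is tame exactly when $\theta_e$ is open. A representation $\lambda_{w,N}$ vanishes on $C^*(G_v)$ unless $w\in Gv$, and $\lambda_{v,N}$ restricts to $\lambda_{G_v/N}\oplus0$. So Theorem~\ref{main} says that $I_v=\ker\{\lambda_{G_v/N_e}:r(e)=v\}$, and that $b\in C^*(G_v)$ acts compactly if and only if $\lambda_{G_v/N}(b)=0$ for all $N\in\NN_v$.

For compact $N$, the representation $\lambda_{G_v/N}$ acts on the closure of $C_c(G_v)*p_N$ in $L^2(G_v)$. For $f,\eta\in C_c(G_v)$ we have $(b(f*p_N))*\eta=(bfp_N)\eta$. Hence for every ideal $I$ of $C^*(G_v)$,
\begin{equation}\label{pN}
I\subset\ker\lambda_{G_v/N}\iff Ip_N=0.
\end{equation}
In particular $I_vz_v=0$, so $z_vb=b$ implies $I_vb=0$. This proves one inclusion. A noncompact closed subgroup fixes no nonzero vector in $L^2(G_v)$, so $(1-z_v)L^2(G_v)$ is edge-free. Lemma~\ref{edgefree} now gives the other inclusion.
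\end{proof}

\begin{cor}\label{criterion}
In the situation of Theorem~\ref{directed}, $\oy$ is universal for CK-representations if and only if both of the following hold.
\begin{enumerate}
\item If $0<|r\inv(v)|<\infty$, then $z_v=1$ and $\theta_e$ is open for all $e\in r\inv(v)$.
\item If $r\inv(v)$ is infinite, $r(e)=v$ and $N_e$ is compact, then $\lambda_{G_v/N_e}\prec\{\lambda_{G_v/N}:N\in\NN_v\}$.
\end{enumerate}
\end{cor}

\begin{proof}
We need $J_v=C^*(G_v)$ at the regular vertices and $J_v=0$ elsewhere. The first requirement is (i), and the second is automatic at sources. At an infinite receiver let $I=\ker\{\lambda_{G_v/N}:N\in\NN_v\}$. Then $Ip_{N_e}\subset J_v$ for each compact $N_e$ with $r(e)=v$. If all these spaces are zero, then $Iz_v=0$, so $J_v=0$. Now apply \eqref{pN}.
\end{proof}

We return to the setting of \cite[Corollary~5.4]{BKQ}, where amenability can be dropped.

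\begin{thm}\label{finite}
Let $G$ be any discrete group, and let $v$ be a vertex receiving finitely many edges. Then $J_v$ is the joint kernel of the edge-free representations of $G_v$.
\end{thm}

\begin{proof}
One inclusion is Lemma~\ref{edgefree}. For the other, let $\omega$ be a faithful representation of $C^*(G_v)$, and for $e\in r\inv(v)$ let $\HH^e$ be its space of $N_e$-fixed vectors. We claim that $\omega(I_v)\HH^e=0$.

Let $\mathbb E\colon C^*(G_v)\to C^*(G_e)$ be the canonical conditional expectation, and let $\xi_e\in Y$ be the characteristic function of $(e,1)$. Checking on group elements, we see that $\la\xi_e,\phi(x)\xi_e\ra$ is the image of $\mathbb E(x)$ under
\[
C^*(G_e)\to C^*(G_e/N_e)\xrightarrow{\ \theta_e\ }C^*(H_e).
\]
The second map is injective because the groups are discrete. So if $x\in I_v$, then $\mathbb E(x)$ vanishes in $C^*(G_e/N_e)$, and therefore annihilates $\HH^e$. The index of $G_e$ in $G_v$ is finite, and $x=\sum_ig_i\mathbb E(g_i\inv x)$ for coset representatives $g_i$. Since $g_i\inv x\in I_v$, the claim follows.

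The orthogonal complement of $\sum_e\HH^e$ is invariant and edge-free. So if $b$ lies in the joint kernel, then the range of $\omega(b)$ is in the closure of $\sum_e\HH^e$, and $I_vb=0$. Also $\phi(b)$ is compact, because $\phi(\delta_v)$ is.
\end{proof}

For discrete $G$, let $\OO_{G,E}$ be the quotient of $\ty$ that is universal for CK-representations. If $v$ receives finitely many edges, let $F_v$ be the group generated by the finite groups among the $N_e$ with $r(e)=v$. It is generated by a finite conjugation-invariant set of torsion elements, so it is a finite normal subgroup of $G_v$ by Dietzmann's lemma \cite[14.5.7]{Rob}. Thus $z_v$ lies in the group ring of $F_v$.

\begin{cor}\label{embedding}
For any discrete group $G$ and any directed graph $E$, the following are equivalent:
\begin{enumerate}
\item The canonical generators of $\oy$ satisfy the Cuntz-Krieger relations.
\item The canonical map $B\to\OO_{G,E}$ is injective.
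\item For each regular vertex $v$, every irreducible representation of $F_v$ has a nonzero vector fixed by some finite $N_e$ with $r(e)=v$.
\end{enumerate}
If $E$ is row-finite, these conditions hold if and only if $\oy=\OO_{G,E}$ as quotients of $\ty$. If $G$ is torsion free, they hold if and only if every regular vertex receives an edge with $N_e$ trivial.
\end{cor}

\begin{proof}
Condition (i) says that $J_X\rtimes G\subset J$. Since $J_X\rtimes G$ acts by compact operators, this means that it meets $\ker\phi$ trivially. By \eqref{defect}, the intersection vanishes in $\OO_{G,E}$, so (ii) implies (i). If (i) holds, then the embedding of $B$ in $\oy$ factors through $\OO_{G,E}$, which gives (ii).

By Theorem~\ref{finite}, (i) holds if and only if, for each regular $v$, the group $G_v$ has no nonzero edge-free representation. Restriction to $F_v$ shows that (iii) implies this. Suppose that a representation $\omega$ of $F_v$ violates (iii), and induce it to $G_v$. The result is contained in the regular representation, so no infinite subgroup fixes a nonzero vector. Its restriction to $F_v$ is a sum of conjugates of $\omega$, so no finite $N_e$ does either. Thus it is edge-free.

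If $E$ is row-finite, then $J\subset J_X\rtimes G$ because $J_v=0$ at sources. The statement about torsion free groups is immediate from (iii).
\end{proof}

\begin{cor}\label{haagerup}
Suppose that $G$ is discrete, $E$ is row-finite, and the vertex stabilizers have the Haagerup property. Then $J_v=z_vC^*(G_v)$ for all $v$, and $\oy$ is the quotient of $\ty$ by the relations \eqref{relation}.
\end{cor}

\begin{proof}
Theorem~\ref{finite} gives $z_v\in J_v$. The group $G_v$ has a representation $\tau$ with almost invariant vectors whose coefficients vanish at infinity. Passing to the $F_v$-fixed vectors, we may assume that $\tau$ is trivial on $F_v$. If $\omega$ is a representation with $\omega(z_v)=0$, then $\omega\otimes\tau$ is edge-free and $\omega\prec\omega\otimes\tau$. So $\omega(J_v)=0$. Hence $J_v$ is generated by $z_v$, or equivalently by the projections $p_{N_e}$ with $r(e)=v$ and $N_e$ finite. The relations \eqref{relation} say precisely that these projections vanish in the defect representation.
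\end{proof}

\section{Examples}\label{examples}

\subsection{}
The factor $d$ in \eqref{V} cannot be omitted. Let $G$ be the group of maps $x\mapsto ax+b$ with $a>0$, acting on $E^0=E^1=\R$, with $r=s=\mathrm{id}$. Let $\varphi(g,x)$ be the translation that takes $x$ to $gx$. This is a cocycle. The stabilizers are abelian and $\Delta_G$ is trivial on translations, so $d(g,x)=\Delta_G(g)^{-1/2}$. Without $d$, formula \eqref{V} would define the operator $\Delta_G(g)^{-1/2}V_g$, which is not unitary in general.

\subsection{}\label{loop}
Let $E$ be a single loop, so that a cocycle is an endomorphism $\theta$ of $G$. Take $G=\Z_2$ and $\theta$ trivial. By Corollary~\ref{haagerup}, $\oy$ is universal for an isometry $S$ and a symmetry $u$ with $uS=S$ and $(1+u)(1-SS^*)=0$. These relations say that $u=2SS^*-1$, so $\oy$ is the classical Toeplitz algebra. On the other hand $\OO_{G,E}=C(\T)$. Here $J$ does not come from a set of vertices.

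The difference also occurs for faithful self-similar actions. For the Grigorchuk group acting on two letters, each $N_e$ contains the rigid stabilizer of the other letter, which is infinite (see \cite{Nek}). The group is amenable, so $J=0$. Thus $\oy$ is the whole Toeplitz algebra $\ty$, and $C^*(G)$ does not embed canonically in the Nekrashevych algebra.

\subsection{}
Row-finiteness cannot simply be dropped from \cite[Corollary~5.4]{BKQ}, even for finite groups. Let $\Z_2$ act trivially on one vertex $v$ with loops $e_0,e_1,\dots$. Let $\theta_{e_0}$ be the identity and let the other $\theta_{e_n}$ be trivial. Then $z_v=1$ and $\NN_v=\{\Z_2\}$, so $J$ is the augmentation ideal, although $J_X=0$. Hence some CK-representations do not factor through $\oy$. In this example $\EE$ consists of the family (a) alone.

\subsection{}
The families (b) and (c) can also occur alone. Let $G$ be the compact group $\Z_2^{\N}$. On a single loop take
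\[
\theta(g_0,g_1,\dots)=(g_0,g_0,g_1,g_1,\dots).
\]
This endomorphism is injective but not open, so $J=0$ by Corollary~\ref{pseudofree}, although the graph is finite and $\phi$ is injective.

Now let $G$ act trivially on $E^0=E^1=\N\cup\{\infty\}$, with $r=s=\mathrm{id}$, and put
\[
\theta_n(g)=(g_1,\dots,g_n,g_0,g_{n+1},\dots),\qquad\theta_\infty(g)=(g_1,g_2,\dots).
\]
The edge space is compact, and every edge is tame because these maps are surjective. But $N_n$ is trivial while $N_\infty\simeq\Z_2$. We have $B=C_0(E^0\times\widehat G)$, and Theorem~\ref{main} gives
\[
J=\{b\in B:b(\infty,\chi)=0\text{ whenever $\chi$ is nontrivial on }N_\infty\}.
\]
One can confirm this directly from the formula $\phi(b)(n,\chi)=b(n,\chi\circ\theta_n)$.

\subsection{}\label{nonamenable}
Finally we look at the hypotheses on the group. If $G$ is an infinite discrete group with property (T), and $\theta$ is the trivial endomorphism on a single loop, then by Theorem~\ref{finite} the ideal $J$ is spanned by the Kazhdan projection. Since $z_v=0$, Corollary~\ref{haagerup} does not extend to all groups.

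Let $G$ be any nonamenable discrete group, and consider graphs with one vertex and the cocycle $\varphi(g,e)=g$. If $G$ acts trivially on an infinite set of loops, then $\phi(b)=1\otimes b$ and $J=0$. Suppose instead that $E^1=G\sqcup\{*\}$, where $G$ acts on itself by translation and fixes $*$. Then $\phi$ is injective, and by Fell's absorption principle the kernel of $C^*(G)\to C^*_r(G)$ acts only on the summand of $*$. This nonzero kernel therefore lies in $J$; compare \cite[Theorem~A]{DT}. In both systems every $N_e$ is trivial, every edge is tame, and $\EE$ consists of the regular representation. So without amenability these data do not determine the Katsura ideal.

\end{document}
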